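# A closed-form network in which every cut is a unique two-parameter minimum cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allman, Lo and McCormick proved that in a source-sink monotone network with two parameters and $n$ internal nodes, each of the $2^n$ cuts can be the unique minimum cut for some parameter values. We give a proof that consists of an explicit network and one exchange step. It uses no induction, no flows and no lemmas. The network can be written with $4n$-bit integers, which improves the known $O(n\log n)$ bound and is optimal up to a constant factor.

## 1. Known results and what is new

A network has a source $s$, a sink $t$ and internal nodes $N=\{1,\dots,n\}$. A *cut* is a set $T\subseteq N$. Its capacity $C(T)$ is the total capacity of the arcs leaving $T\cup\{s\}$.

Let the capacities be affine functions of parameters. The network is *source-sink monotone* (SSM) if, in each parameter, the capacities of arcs leaving $s$ are nondecreasing, those of arcs entering $t$ are nonincreasing, and all others are constant.

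Without monotonicity, one parameter can already produce exponentially many minimum cuts (Carstensen [3]). With one SSM parameter the minimum cuts are nested, so at most $n+1$ cuts are ever uniquely minimum (Topkis [7]; Gallo, Grigoriadis and Tarjan [4]). Two SSM parameters behave very differently.

**Theorem (Allman, Lo and McCormick [1, Theorem 1.1]).** *For every $n\ge1$ there is a two-parameter SSM network with $n$ internal nodes in which each of the $2^n$ cuts is the unique minimum cut for some parameter values.*

I know of two earlier proofs.

* **Allman, Lo and McCormick [1]** recursively define a network, a parameter point for each cut, and a maximum flow at each point. Their proof has four lemmas: a growth estimate, nonnegativity of the capacities, and two verifications of complementary slackness. Their largest coefficients have $\Theta(2^n)$ bits, and they ask whether polynomially many bits suffice.
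* **Klimm, Lippke and Warode [2]** answer that question with bit length $O(n\log n)$. They build a submodular function one element at a time. Each step keeps a parameter point for every old subset and translates these points by a common vector to obtain points for the new subsets. The construction then yields the cut networks. (The comparison here is with their stated results and their outline of the construction, not with the details of their proof.)

**What is new.**

1. The network and the parameter points are given in closed form, and no capacity depends on $n$. There is no recursion to analyse and no invariant to maintain. Nonnegativity and monotonicity can be read off the formulas.
2. Unique optimality follows from moving a single node. The only estimate needed is $\sum_{d\ge1}2d\,4^{-d}<1$.
3. The bit length drops to at most $4n$, and this order of growth is best possible.

Section 2 is the entire proof of the theorem. Sections 3 and 4 are supplements on which it does not depend.

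**Credit for ideas.** Using internal arcs to cancel a translation of the parameters is the mechanism of [1]. Parameter points that are sums of one vector per node appear explicitly in [2]. Geometrically separated capacities are a standard device (see [5]), as is treating cut capacity as a quadratic function of binary variables [6].

## 2. The proof

For distinct $i,j\in N$, take arcs $s\to j$, $j\to t$ and $i\to j$ with capacities

$$
u_{sj}=\frac{\lambda+j\mu}{4^{j}},\qquad
u_{jt}=\frac{1+j}{4^{j}},\qquad
u_{ij}=u_{ji}=\frac{|i-j|-1}{4^{i+j}}. \tag{1}
$$

All capacities are nonnegative for $\lambda,\mu\ge0$. Only the source arcs depend on the parameters, and they increase strictly in both. So the network is SSM.

**Theorem 1.** *Let $S\subseteq N$. Put $\sigma_i=1$ for $i\in S$ and $\sigma_i=-1$ for $i\notin S$. Then the point*

$$
\lambda=1+\sum_{i\in N}\sigma_i\,\frac{i+1}{4^{i}},\qquad
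\mu=1-\sum_{i\in N}\frac{\sigma_i}{4^{i}} \tag{2}
$$

*lies in $(0,2)^2$, and $S$ is the unique minimum cut of network (1) at this point.*

**Proof.** We use the sum

$$
\sum_{d\ge1}\frac{2d}{4^{d}}=\frac89<1. \tag{3}
$$

Since $1\le i+1\le 2i$, it gives $|\lambda-1|<1$ and $|\mu-1|<1$.

Let $T\ne S$ be a cut, with signs $\tau_i$ defined in the same way. Let $k$ be the smallest index with $\tau_k\ne\sigma_k$. We show that moving $k$ to the other side makes $T$ strictly cheaper.

On the sink side, node $k$ pays for $s\to k$ and for its arcs from $T$. On the source side, it pays for $k\to t$ and for its arcs to $N\setminus T$. Hence

$$
g:=C(T\setminus\{k\})-C(T\cup\{k\})=u_{sk}-u_{kt}+\sum_{i\ne k}\tau_i\,u_{ik}.
$$

Substituting (1) and (2) gives

$$
4^k g=\sum_{i\in N}\sigma_i\,\frac{i+1-k}{4^{i}}+\sum_{i\ne k}\tau_i\,\frac{|i-k|-1}{4^{i}} .
$$

Collect the terms with the same index $i$.

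* For $i<k$ we have $\tau_i=\sigma_i$, and the two terms cancel.
* For $i=k$ the only term is $\sigma_k4^{-k}$.
* For $i=k+d$ with $d\ge1$, the numerators are $d+1$ and $d-1$. The two terms together have absolute value at most $4^{-k}\cdot 2d/4^{d}$.

By (3), the term with $i=k$ outweighs all the others together. So $g$ is nonzero and has the sign of $\sigma_k$.

If $k\in S\setminus T$, then $g>0$, and adding $k$ to $T$ lowers the capacity. If $k\in T\setminus S$, then $g<0$, and removing $k$ from $T$ lowers the capacity. Thus no cut $T\ne S$ is minimum, and $S$ is the unique minimum cut. ∎

**Example.** Take $n=3$ and multiply all capacities by $256$. The source arcs have capacities $64(\lambda+\mu)$, $16(\lambda+2\mu)$ and $4(\lambda+3\mu)$. The sink arcs have capacities $128$, $48$ and $16$. The only nonzero internal capacities are $u_{13}=u_{31}=1$. At the point (2), the values of $g$ for $k=1,2,3$ are

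$$
16\sigma_1+8\sigma_2+3\sigma_3+\tau_3,\qquad
\sigma_2+\tfrac12\sigma_3,\qquad
(\tau_1-\sigma_1)+\tfrac1{16}\sigma_3 .
$$

In a minimum cut, these force in turn $\tau_1=\sigma_1$, $\tau_2=\sigma_2$ and $\tau_3=\sigma_3$.

## 3. Acyclic form and bit length

The example in [1] has two further features that its theorem does not require: it is acyclic, and its parameter points lie in $(0,1)^2$. Network (1) is easily put in the same form.

**Corollary 2.** *For every $n\ge 1$ there is an acyclic network with $n$ internal nodes such that:*

* *each source arc has capacity $a_j\lambda+b_j\mu$, where $a_j,b_j$ are positive integers below $2^{4n}$;*
* *every other capacity is a nonnegative integer below $2^{4n}$;*
* *every cut is the unique minimum cut at some point of $(0,1)^2$.*

**Proof.** Start from (1). For each pair $i<j$, put $w=u_{ij}$. Replace the two arcs between $i$ and $j$ by one arc $i\to j$ of capacity $2w$. Subtract $w$ from $u_{it}$ and add $w$ to $u_{jt}$.

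No cut capacity changes, because the indicator vector $x$ of a cut satisfies

$$
|x_i-x_j|=2x_i(1-x_j)-x_i+x_j .
$$

In total, the arc $j\to t$ loses at most $16^{-j}\sum_{d\ge1}(d-1)4^{-d}<4^{-j}$ and gains at most $j4^{-j}$. Its capacity therefore stays in $(0,1)$.

Next replace $(\lambda,\mu)$ by $(2\lambda,2\mu)$ in the source capacities. This halves the points (2), which puts them in $(0,1)^2$. Every coefficient is now a multiple of $16^{-n}$ in $[0,1)$. Multiply all capacities by $16^n$. ∎

## 4. Limits on further simplification

Network (1) uses exponentially separated numbers, has quadratically many arcs, and treats $\lambda$ and $\mu$ differently. Section 5 of [1] asks about number size, density and symmetry. When all $2^n$ cuts must occur, none of these three features can be removed.

Below we assume that parallel arcs have been merged. We also delete any arc $s\to t$, since it belongs to every cut.

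**Proposition 3.** *Suppose that every cut of a two-parameter SSM network is the unique minimum cut at some point.*

* **(a)** *If the coefficients of $\lambda$ and $\mu$ are integers of absolute value at most $W$, then $(2nW+1)^2\ge2^n$. So some coefficient needs $n/2-O(\log n)$ bits.*
* **(b)** *At least $n(n-2)/4$ pairs of internal nodes are joined by an arc.*
* **(c)** *If $n\ge3$, no permutation $\pi$ of $N$ satisfies $C_{\lambda,\mu}(S)=C_{\mu,\lambda}(\pi S)$ for all $S,\lambda,\mu$.*

**Proof.** (a) The coefficients of $\lambda$ and $\mu$ in $C(S)$ are integers in $[-nW,nW]$. If two cuts had the same pair of coefficients, their capacities would differ by a constant, and one of them would never be uniquely minimum.

(b) Suppose that $I$ is a set of three pairwise nonadjacent internal nodes. For $j\in I$, let $\ell_j=C(\{j\})-C(\emptyset)$, an affine function of $(\lambda,\mu)$. For every $S\subseteq I$,

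$$
C(S)=C(\emptyset)+\sum_{j\in S}\ell_j .
$$

Where $S$ is uniquely minimum, we must have $\ell_j<0$ for $j\in S$ and $\ell_j>0$ for $j\in I\setminus S$. So the three functions are nonconstant and take all eight strict sign patterns. This is impossible, since three lines divide the plane into at most seven regions.

The nonadjacent pairs therefore form a triangle-free graph. By Mantel's theorem, a triangle-free graph on $n$ vertices has at most $n^2/4$ edges. At least $\binom n2-n^2/4=n(n-2)/4$ pairs are thus adjacent.

(c) Suppose that $\pi$ exists. The cuts $S$ and $\pi^2S$ always have equal capacity, so uniqueness forces $\pi^2S=S$ for every $S$. Hence $\pi^2$ is the identity. As $n\ge3$, the permutation $\pi$ has two different orbits $A$ and $B$.

If $A$ is uniquely minimum at $(\lambda,\mu)$, it is also uniquely minimum at $(\mu,\lambda)$. Since capacities are affine, it is uniquely minimum at their midpoint $(p,p)$. Likewise, $B$ is uniquely minimum at some point $(q,q)$. We may assume $p\le q$.

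The difference $C(A)-C(\emptyset)$ is negative at $(p,p)$. By the SSM property it is nonincreasing in both parameters, so it is negative at $(q,q)$ too. The sets $A$ and $B$ are disjoint, and $C(A)+C(B)-C(\emptyset)-C(A\cup B)$ is the total capacity of the arcs between them. At $(q,q)$ we therefore have

$$
C(A\cup B)-C(B)\le C(A)-C(\emptyset)<0,
$$

which contradicts the minimality of $B$. ∎

Proposition 3 concerns networks that realize all $2^n$ cuts. It does not decide whether a network with $O(n)$ arcs can realize $2^{\Omega(n)}$ of them.
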